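\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\con}{\overline}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\op}{\operatorname}
\newcommand{\id}{\op{id}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Amp}{\mathcal{A}}
\newcommand{\Toep}{\mathcal{T}}

\begin{document}

\title{Analytic Berezin-Toeplitz operators\\ by division of amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Charles: the Berezin-Toeplitz
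operators with analytic contravariant symbol form an algebra, and they can be
recognized from their Schwartz kernels. The Bergman kernel asymptotics, the
composition law and the existence of contravariant symbols all follow from one
division theorem, which is proved by summing a geometric series.
\end{abstract}

\section{Introduction}

The expansion of the Bergman kernel for high powers of a positive line bundle
goes back to Tian \cite{Ti}, Catlin \cite{Ca} and Zelditch \cite{Ze}. For
analytic metrics, Rouby-Sj\"ostrand-V\~u Ng\d{o}c \cite{RSV} and Deleporte
\cite{Del} showed that the remainder can be made exponentially small. Charles
\cite{Ch} then extended this precision to the calculus of Toeplitz operators
defined by multipliers. The purpose of this note is to derive his theorem, the
Bergman kernel included, from a single elementary estimate.

We first recall the statement. Let $L$ and $L'$ be Hermitian holomorphic line
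bundles over a compact complex manifold $M$ of dimension $n$. Suppose that $L$
is positive and that both metrics are analytic. Sections of $L^k\otimes L'$
have an $L^2$ norm $\|\cdot\|$, defined with the Liouville measure $\mu$. Let
$\Pi_k$ be the orthogonal projector onto the space $\Hilb_k$ of holomorphic
sections, and put $T_k(f)=\Pi_k f:\Hilb_k\to\Hilb_k$ for $f\in\Ci(M)$. The
space $\Toep$ of Berezin-Toeplitz operators \cite{BG}, \cite{Ch03} consists of
the families $(S_k)\in\prod_k\op{End}\Hilb_k$ which admit, in operator norm, an
expansion
\begin{equation}\label{eq:smooth}
S_k=\sum_{\ell<J}k^{-\ell}T_k(f_\ell)+\bigo(k^{-J}),\qquad\forall J,
\end{equation}
with $f_\ell\in\Ci(M)$.

A series $f=\sum\hbar^\ell f_\ell$ in $\Ci(M)[[\hbar]]$ is an {\em analytic
symbol} \cite{BK}, \cite{Sj} if the $f_\ell$, viewed on the diagonal of
$M\times\con M$, extend to holomorphic functions $\tilde f_\ell$ on one
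neighborhood of the diagonal, with $|\tilde f_\ell|\leqslant C^{\ell+1}\ell!$.
For $0<\ep<1/C$, its partial sums are
\[
f(\ep,k)=\sum_{\ell\leqslant\ep k}k^{-\ell}f_\ell ,
\]
and $\tilde f(\ep,k)$ is defined likewise. Let $\Toep^\omega$ be the set of
{\em analytic} Berezin-Toeplitz operators, meaning the families for which
\begin{equation}\label{eq:contra}
S_k=T_k(f(\ep,k))+\bigo(e^{-k/C'})
\end{equation}
in operator norm, for some analytic symbol $f$ and some $C'>0$.

The Schwartz kernel of $S_k\in\op{End}\Hilb_k$ is the holomorphic section
$S_k(x,\bar y)$ over $M\times\con M$ such that
\begin{equation}\label{eq:schwartz}
(S_k\Pi_kv)(x)=\int_M S_k(x,\bar y)\cdot v(y)\,d\mu(y),\qquad
v\in\Ci(M,L^k\otimes L').
\end{equation}
The section $(x,\bar x)\mapsto|v|^{-2}v\otimes\bar v$, $v\in L_x\setminus\{0\}$,
extends to a holomorphic section $E$ of $L\boxtimes\con L$ near the diagonal.
Define $E'$ from $L'$ in the same way, and let $E_k=(k/2\pi)^nE^k\otimes E'$.

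\begin{thm}[{\cite[Theorem 1.1]{Ch}}]\label{th:main}$ $
\begin{enumerate}
\item $\Toep^\omega$ is a subalgebra of $\Toep$.
\item A family $(S_k)\in\prod_k\op{End}\Hilb_k$ lies in $\Toep^\omega$ if and
only if its kernel has the following two properties:
\begin{enumerate}
\item on each compact set $K\subset M\times\con M$ disjoint from the diagonal,
it is $\bigo(e^{-k/C_K})$ for some $C_K>0$;
\item for some analytic symbol $\tau$ and some $C>0$, we have
\[
S_k(x,\bar y)=E_k(x,\bar y)\,\tilde\tau(\ep,k)(x,\bar y)+\bigo(e^{-k/C})
\]
uniformly on a neighborhood of the diagonal.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rmk}$ $
\begin{enumerate}
\item As $T_k(1)=\id$, the theorem contains the description of the Bergman
kernel found in \cite{RSV}, \cite{Del}. We reprove it along the way.
\item Following \cite{Del}, we call {\em covariant} a family satisfying (a) and
(b). That such families can be composed was first proved in \cite{Del}.
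\end{enumerate}
\end{rmk}

Earlier proofs are of two kinds. In \cite{Del}, \cite{Ch} and \cite{HX}, one
estimates the coefficients produced by the stationary phase formula, and then
controls a recursion built from them. In \cite{RSV} and in the shorter proof of
Deleporte-Hitrik-Sj\"ostrand \cite{DHS}, the symbol of the Bergman kernel is
obtained by inverting an analytic Fourier integral operator. The papers
\cite{HX} and \cite{DHS} are concerned with the Bergman kernel, whereas Theorem
\ref{th:main} requires in addition a composition law and the inversion of the
Berezin transform.

Our starting point is the local framework of Berman-Berndtsson-Sj\"ostrand
\cite{BBS}, which is the work closest to ours in method. Operators are
represented there by amplitudes $b(x,y,w)$, where $w$ stands for $\bar y$, and
amplitudes of a certain form $\sum\nabla_jc_j$ are negligible. We show in
Theorem \ref{th:division} that, given an amplitude $e$ with leading term $1$ at
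the origin, any analytic amplitude can be written
\begin{equation}\label{eq:intro_div}
b=e\,a+\sum_j\nabla_jc_j ,
\end{equation}
with $a$ and $c_j$ analytic, and with $a$ independent of $y$ or independent of
$x$, as we please. Removing $y$ gives the kernel of the identity and the kernel
of a product. Removing $x$ gives the multiplier of a covariant operator. We need
no stationary phase lemma, no Fourier integral operator calculus and nothing
from the smooth theory of Bergman kernels. The only substantial result we quote
is the standard $L^2$ estimate for $\con\partial$.

The ingredients have the following origins. Lemma \ref{lem:BBS} and the
$\con\partial$ argument of Lemma \ref{lem:kernel} come from \cite{BBS}, which
builds on \cite{Sj}; we include their proofs. The equation of type
\eqref{eq:intro_div} for the Bergman kernel is solved formally in \cite{BBS},
and order by order on Riemann surfaces in \cite{Ki}. The recursion of \cite{BBS}
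was shown in \cite{HLX} to give bounds of size $\ell!^2$. Our norm is a variant
of the formal norms of Boutet de Monvel-Kr\'ee \cite{BK}. We use it as in the
Banach algebra proof of the Weierstrass division theorem \cite{GR}, a theorem
which also has well-known microdifferential analogues \cite{SKK}. What we
believe to be new is the solution of \eqref{eq:intro_div} by a contraction, and
its use for all the parts of Theorem \ref{th:main}.

Section \ref{sec:calculus} contains the division theorem. Section
\ref{sec:local} relates amplitudes to operators and kernels. Theorem
\ref{th:main} is proved in Section \ref{sec:proof}. Two routine facts about
analytic symbols are checked in the appendix. Throughout, {\em exponentially
small} means uniformly $\bigo(e^{-k/C})$ for some $C>0$. Finitely many values of
$k$ never matter, so we take $k$ large.

\section{Symbolic calculus}\label{sec:calculus}

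\subsection{Complexification}

Fix $x_0\in M$. Take holomorphic coordinates centered at $x_0$, which identify a
neighborhood of $x_0$ with a small ball $U\subset\C^n$, and holomorphic frames
$s$, $s'$ of $L$, $L'$. Write $|s|^2=e^{-\varphi}$ and $|s'|^2=e^{-\varphi'}$.
Since $L$ is positive, we may assume that
$\partial_i\con\partial_j\varphi(0)=\delta_{ij}$. We denote by $w$ the
coordinate on $\con M$, so the diagonal is $\{w=\bar x\}$. If $\tilde\varphi$,
$\tilde\varphi'$ are the holomorphic extensions of $\varphi$, $\varphi'$, then
$E(x,\bar y)=e^{\tilde\varphi(x,\bar y)}s(x)\otimes\con{s(y)}$. By Taylor's
formula, after shrinking $U$,
\begin{equation}\label{eq:gauss}
\log|E(x,\bar y)|=\op{Re}\tilde\varphi(x,\bar y)-\tfrac12\varphi(x)
-\tfrac12\varphi(y)\leqslant-\tfrac14|x-y|^2,\qquad x,y\in U.
\end{equation}
Introduce the following holomorphic functions of $(x,y,w)$:
\begin{gather*}
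\Phi=\tilde\varphi(x,w)-\tilde\varphi(y,w),\qquad
\theta_i=\int_0^1(\partial_{x_i}\tilde\varphi)(y+t(x-y),w)\,dt,\\
G_{ij}=\partial_{w_j}\theta_i,\qquad
m=e^{\tilde\varphi'(x,w)-\tilde\varphi'(y,w)}\det G(y,y,w).
\end{gather*}
Then $\Phi=(x-y)\cdot\theta$, the matrix $G(0)$ is the identity, and $m=\det G$
on $\{x=y\}$. The Liouville measure $(i\partial\con\partial\varphi)^n/n!$ is
$\det G(y,y,\bar y)\,d\lambda(y)$, where $\lambda$ is $2^n$ times the Lebesgue
measure. Hence, writing sections in the frame $s^k\otimes s'$,
\begin{equation}\label{eq:density}
E_k(x,\bar y)\cdot u(y)\,d\mu(y)=\Bigl(\frac k{2\pi}\Bigr)^n
\bigl(e^{k\Phi}m\bigr)(x,y,\bar y)\,u(y)\,d\lambda(y).
\end{equation}

\subsection{Amplitudes}

An {\em amplitude} is a series $b=\sum\hbar^\ell b_\ell(x,y,w)$ whose
coefficients are holomorphic and satisfy $|b_\ell|\leqslant C^{\ell+1}\ell!$ on
a common neighborhood of $0\in\C^{3n}$. We treat amplitudes as germs at $0$, and
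denote their space by $\Amp$. Let $\Amp_x$ be the subspace of amplitudes
depending only on $(x,w)$, and $\Amp_y$ the subspace of those depending only on
$(y,w)$. Each is a copy of the space of {\em local symbols} at $x_0$, that is,
of series of holomorphic functions with the same bounds near
$(x_0,\bar x_0)\in M\times\con M$.

Let $p$ be one of the two variables $x$, $y$, and put $z=x-y$. In the
coordinates $(p,z,w)$, the derivative $\partial_{w_j}$ is unchanged, and
$\Amp_p$ consists of the amplitudes independent of $z$. For $r>0$ and a formal
power series
$b=\sum b_{\ell\alpha\beta\gamma}\hbar^\ell p^\alpha z^\beta w^\gamma$, set
\[
\|b\|_r=\sum|b_{\ell\alpha\beta\gamma}|\,
\frac{|\gamma|!}{(|\gamma|+\ell)!}\;r^{3\ell+|\alpha|+|\beta|+|\gamma|}.
\]
The series with $\|b\|_r<\infty$ form a weighted $\ell^1$ space, hence a Banach
space.

\begin{lm}\label{lem:norm}$ $
\begin{enumerate}
\item A formal series $b$ is an amplitude if and only if $\|b\|_r<\infty$ for
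some $r$. In that case $\|b-b_0(0)\|_r=\bigo(r)$ as $r\to0$.
\item We have $\|bb'\|_r\leqslant\|b\|_r\|b'\|_r$, $\ \|z_ib\|_r=r\|b\|_r$ and
$\|\hbar\partial_{w_j}b\|_r\leqslant r^2\|b\|_r$.
\end{enumerate}
\end{lm}

\begin{proof}
The quotient $g!/(g+\ell)!$ lies between $2^{-g-\ell}/\ell!$ and $1/\ell!$. The
upper bound and Cauchy's inequalities show that an amplitude has finite norm for
small $r$. The lower bound gives
$|b_\ell|\leqslant(2/r^3)^\ell\,\ell!\,\|b\|_r$ on the polydisc of radius $r/2$,
which proves the converse. Moreover $\|b-b_0(0)\|_r$ is a convergent power
series in $r$ without constant term.

It is enough to check the second assertion on monomials. For the product, use
\[
(g+g'+1)\cdots(g+g'+\ell+\ell')\geqslant
(g+1)\cdots(g+\ell)\cdot(g'+1)\cdots(g'+\ell').
\]
The claim for $z_i$ is clear. Finally $\hbar\partial_{w_j}$ either kills a
monomial or multiplies its norm by $r^2\gamma_j/|\gamma|$.
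\end{proof}

\subsection{Main estimate}

By Lemma \ref{lem:norm}, $\Amp$ is an algebra, and it is preserved by the
operators
\[
\nabla_j=\hbar\partial_{w_j}+\partial_{w_j}\Phi
=\hbar\partial_{w_j}+\sum_iz_iG_{ij},\qquad j=1,\dots,n.
\]

\begin{thm}\label{th:division}
Let $p\in\{x,y\}$ and $b,e\in\Amp$ with $e_0(0)=1$. Then there are $a\in\Amp_p$
and $c_1,\dots,c_n\in\Amp$ such that
\begin{equation}\label{eq:division}
b=e\,a+\sum_j\nabla_jc_j .
\end{equation}
If $b=\bigo(\hbar^\nu)$, they can be chosen so that $a=\bigo(\hbar^\nu)$ and
$b_\nu=e_0a_\nu$ on $\{x=y\}$.
\end{thm}

\begin{proof}
Sort the monomials of a formal series $v$ according to the first $z_j$ that they
contain, if any. This defines linear maps $R_0,\dots,R_n$, with
$R_0v=v|_{z=0}$, such that
\[
v=R_0v+\sum_{j=1}^nz_jR_jv,\qquad
\|v\|_r=\|R_0v\|_r+r\sum_{j=1}^n\|R_jv\|_r .
\]
We look for a solution of the form $a=R_0v$, $c_j=R_jv$. Equation
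\eqref{eq:division} becomes $b=v+Kv$, where
\[
Kv=(e-1)R_0v+\sum_{j=1}^n\Bigl(\hbar\partial_{w_j}
+\sum_{i=1}^nz_i(G_{ij}-\delta_{ij})\Bigr)R_jv .
\]
By Lemma \ref{lem:norm},
\[
\|Kv\|_r\leqslant\Bigl(\|e-1\|_r+r+\sum_{i,j}\|G_{ij}-\delta_{ij}\|_r\Bigr)
\|v\|_r ,
\]
and the bracket is $\bigo(r)$. Fix $r$ so small that the bracket is at most
$1/2$ and $\|b\|_r<\infty$. Then $v=\sum_{i\geqslant0}(-K)^ib$ converges and
solves the equation. The series $a$ and $c_j$ have finite norm, so they are
amplitudes.

None of the maps $K$, $R_j$ lowers the power of $\hbar$. So if
$b=\bigo(\hbar^\nu)$, the same holds for $a$ and the $c_j$. The last claim is
then the coefficient of $\hbar^\nu$ in \eqref{eq:division} at $z=0$.
\end{proof}

\begin{rmk}
Take $n=1$, $\varphi=|x|^2$ and $e=1$, so that $K=\hbar\partial_wR_1$. Division
with $p=x$ sends $f(y,w)$ to its Berezin transform
$Bf=\exp(\hbar\partial_x\partial_w)f$, and division with $p=y$ gives $B^{-1}$.
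Each step costs one derivative only, because $R_1$ is bounded. In contrast, the
Neumann series of $B=\id+\hbar B_1+\dots$ contains the terms
$(\hbar\partial_x\partial_w)^\ell$, which have size $\ell!^2$, so it cannot be
estimated term by term. For this reason we could not follow the inversion of $B$
in Section 5 of the preprint version of \cite{Ch}, where $B_1$ is bounded as if
it had order one. Our proof is independent of that step.
\end{rmk}

\section{Local operators}\label{sec:local}

Denote by $|v|_k$ the pointwise norm of a section $v$ of $L^k\otimes L'$. We use
two standard facts. First, if $v$ is holomorphic on the Riemannian ball
$B(y,1/k)$, then
\begin{equation}\label{eq:mean}
|v(y)|_k\leqslant Ck^n\|v\|_{L^2(B(y,1/k))}.
\end{equation}
This is the mean value inequality, since $k\varphi$ has bounded oscillation on
such a ball. Second, by the Kodaira-Nakano-H\"ormander estimate
\cite[Section 1.5]{MM}, there is a constant $C$ such that for all large $k$,
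\begin{equation}\label{eq:hormander}
\|v-\Pi_kv\|\leqslant C\|\con\partial v\|,\qquad v\in\Ci(M,L^k\otimes L').
\end{equation}

\subsection{The operator of an amplitude}

Let $P=(P_k)$ and $Q=(Q_k)$ be families of linear maps from $\Hilb_k$ to
sections defined near $x_0$. We write $P\equiv Q$ at $x_0$ if, for some $C>0$
and some neighborhood $V$ of $x_0$,
\[
|(P_ku-Q_ku)(x)|_k\leqslant Ce^{-k/C}\|u\|,\qquad x\in V,\ u\in\Hilb_k .
\]
By \eqref{eq:mean} and compactness, two families of endomorphisms satisfy
$P\equiv Q$ at every point of $M$ if and only if $\|P_k-Q_k\|$ is exponentially
small.

A {\em cutoff} is a real function $\chi\in\Ci_0(U)$ equal to $1$ near $0$. Given
$b\in\Amp$, choose a small $\ep>0$ and a cutoff with small support, and define
for $x$ near $0$
\[
I_k(b)u(x)=\Bigl(\frac k{2\pi}\Bigr)^n\int e^{k\Phi(x,y,\bar y)}\,
b(\ep,k)(x,y,\bar y)\,u(y)\,\chi(y)\,d\lambda(y).
\]
For a bounded function $\beta$ supported in $\op{supp}\chi$, inequality
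\eqref{eq:gauss} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:basic}
e^{-k\varphi(x)/2}\Bigl|\int e^{k\Phi(x,y,\bar y)}\beta(y)u(y)\,d\lambda(y)\Bigr|
\leqslant C\|u\|\,\sup_y\bigl(e^{-k|x-y|^2/4}|\beta(y)|\bigr).
\end{equation}
So we may neglect exponentially small changes of $b(\ep,k)$, as well as bounded
terms supported away from $y=0$. With Lemma \ref{lem:sums}, this shows that
modulo $\equiv$ the family $I(b)$ does not depend on $\ep$ or $\chi$, and is
linear in $b$.

\begin{lm}[\cite{BBS}]\label{lem:BBS}
We have $I(\nabla_jc)\equiv0$ for every $c\in\Amp$, and $I(\det G)\equiv\id$.
\end{lm}

\begin{proof}
All functions are evaluated at $w=\bar y$. By Lemma \ref{lem:sums}, we may
replace $(\nabla_jc)(\ep,k)$ by
$(k^{-1}\partial_{w_j}+\partial_{w_j}\Phi)\,c(\ep,k)$. Since $u$ is holomorphic,
the integrand of $I_k(\nabla_jc)u$ then equals
$k^{-1}\chi\,\partial_{\bar y_j}\bigl(e^{k\Phi}c(\ep,k)u\bigr)$. Integration by
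parts puts the derivative on $\chi$, and \eqref{eq:basic} gives the first claim.

For the second, choose $\eta>0$ with $\chi=1$ on $\{|y|<2\eta\}$, and fix $k$,
$u$ and $|x|<\eta$. For $t\geqslant0$, put
\[
h=e^{k\Phi-kt|x-y|^2}u(y),\qquad
F(t)=\Bigl(\frac k{2\pi}\Bigr)^n\int h\,\det(G+t)\,\chi\,d\lambda(y).
\]
Then $F(0)=I_k(\det G)u(x)$. Also $F(t)\to u(x)$ as $t\to\infty$, because
$(kt/2\pi)^ne^{-kt|x-y|^2}d\lambda(y)$ tends to the Dirac mass at $x$. Let $A$
be the adjugate matrix of $G+t$, and let $\xi=A(\bar y-\bar x)$. We claim that
\begin{equation}\label{eq:homotopy}
\partial_t\bigl(h\det(G+t)\bigr)=\sum_j\partial_{\bar y_j}(h\,\xi_j).
\end{equation}
Indeed $\partial_{\bar y_j}h=kh\sum_i(x_i-y_i)(G+t)_{ij}$, so
$\sum_j\xi_j\partial_{\bar y_j}h=\det(G+t)\,\partial_th$. Furthermore $G+t$ is
the Jacobian matrix of $w\mapsto\theta+tw$, so $\sum_j\partial_{w_j}A_{ji}=0$ by
Piola's identity. Therefore
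$\sum_j\partial_{\bar y_j}\xi_j=\op{tr}A=\partial_t\det(G+t)$, which proves
\eqref{eq:homotopy}.

Integrate by parts again. On the support of $d\chi$ we have
$|x-y|\geqslant\eta$ and $|\xi|\leqslant C(1+t)^{n-1}$, so \eqref{eq:basic}
yields
\[
e^{-k\varphi(x)/2}|F'(t)|\leqslant Ck^n(1+t)^{n-1}e^{-k\eta^2(t+1/4)}\|u\|.
\]
It remains to integrate over $t\in(0,\infty)$.
\end{proof}

\subsection{Schwartz kernels}

\begin{dfn}
A family $S\in\prod_k\op{End}\Hilb_k$ {\em has symbol $a\in\Amp_x$ at $x_0$} if
\begin{equation}\label{eq:symbol}
S_k(x,\bar y)=\chi(y)\,E_k(x,\bar y)\,a(\ep,k)(x,\bar y)+\bigo(e^{-k/C})
\end{equation}
uniformly for $x$ near $x_0$ and $y\in M$.
\end{dfn}

By \eqref{eq:gauss} and Lemma \ref{lem:sums}, this does not depend on the small
$\ep$ or on the cutoff $\chi$ with small support. The symbol is unique, because
$\sum k^{-\ell}a_\ell(x,\bar x)$ is the asymptotic expansion of
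$(2\pi/k)^nS_k(x,\bar x)$.

A family is covariant if and only if it has a symbol at every point. Indeed, for
a covariant family, \eqref{eq:symbol} is property (b) when $y$ is close to
$x_0$, and elsewhere both sides are exponentially small. Conversely, by
uniqueness the local symbols agree on the diagonal, so they define an analytic
symbol $\tau$ by Lemma \ref{lem:patch}. Then (a) and (b) follow from
\eqref{eq:symbol}, \eqref{eq:gauss} and the compactness of $M$.

\begin{lm}\label{lem:kernel}
Let $S\in\prod_k\op{End}\Hilb_k$ and $a\in\Amp_x$. If $S\equiv I(ma)$ at $x_0$,
then $S$ has symbol $a$ at $x_0$.
\end{lm}

\begin{proof}
Choose $\eta$ so small that $\chi=1$ on $\{|y|<4\eta\}$ and that the hypothesis
applies for $|x|<\eta$. Fix such an $x$, and trivialize the fiber over $x$ by a
unit vector. The conjugates of $S_k(x,\bar y)$ and of
$\chi(y)E_k(x,\bar y)a(\ep,k)(x,\bar y)$ are then sections $\sigma(y)$ and
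$\kappa(y)$ of $L^k\otimes L'$, with $\sigma\in\Hilb_k$. The estimates below are
uniform in $x$.

By \eqref{eq:schwartz} and \eqref{eq:density}, we have
$S_ku(x)=\langle u,\sigma\rangle$ and $I_k(ma)u(x)=\langle u,\kappa\rangle$ for
$u\in\Hilb_k$. The hypothesis thus says that $\|\sigma-\Pi_k\kappa\|$ is
exponentially small. The section $\kappa$ is holomorphic on $\{|y|<4\eta\}$. By
\eqref{eq:gauss}, both $\kappa$ and $\con\partial\kappa$ are exponentially small
outside $\{|y|<2\eta\}$. Hence \eqref{eq:hormander} shows that
$\|\kappa-\Pi_k\kappa\|$ is exponentially small, and so is $\|\sigma-\kappa\|$.
To get a pointwise bound, apply \eqref{eq:mean} to $\sigma-\kappa$ at the points
of $\{|y|<3\eta\}$, and to $\sigma$ at all other points of $M$.
\end{proof}

\section{Analytic Berezin-Toeplitz operators}\label{sec:proof}

We now apply Theorem \ref{th:division} three times. In each case, Lemma
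\ref{lem:BBS} turns \eqref{eq:division} into $I(b)\equiv I(ea)$.

\subsection{The Bergman kernel}

\begin{prop}\label{prop:bergman}
At every point, the identity has a symbol $\rho$, and $\rho_0=1$.
\end{prop}

\begin{proof}
Divide $b=\det G$ by $e=m$, with $p=x$. We get $\rho\in\Amp_x$ such that
$\id\equiv I(\det G)\equiv I(m\rho)$, and Lemma \ref{lem:kernel} applies. Since
$m=\det G$ on $\{x=y\}$, we have $\rho_0=1$.
\end{proof}

\subsection{Products}

Say that a uniformly bounded sequence $(g_k)$ in $\Ci(M)$ {\em realizes}
$g\in\Amp_y$ at $x_0$ if, for small $\ep$, the difference
$g_k(y)-g(\ep,k)(y,\bar y)$ is exponentially small near $x_0$. We write
$T(g_\bullet)$ for the family $(T_k(g_k))$.

\begin{prop}\label{prop:product}
Suppose that at $x_0$ the family $S$ has symbol $a$ and $(g_k)$ realizes $g$.
Then the following hold at $x_0$.
\begin{enumerate}
\item $S\,T(g_\bullet)\equiv I(mag)$.
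\item There is $a'\in\Amp_x$ such that $S\,T(g_\bullet)\equiv I(ma')$.
\item If $T(g_\bullet)\equiv0$, then $g=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:schwartz},
\[
S_kT_k(g_k)u(x)=\int_MS_k(x,\bar y)\cdot g_k(y)u(y)\,d\mu(y).
\]
Insert \eqref{eq:symbol} and \eqref{eq:density}. The product
$m\,a(\ep,k)\,g_k$ differs from $(mag)(\ep,k)$ by an exponentially small term on
the support of $\chi$, by Lemma \ref{lem:sums}. This proves the first assertion.
For the second, divide $b=mag$ by $e=m$, with $p=x$.

For the third, suppose that $g=\hbar^\nu g_\nu+\bigo(\hbar^{\nu+1})$ with a
nonzero germ $g_\nu$. Take $S=\id$, so that $a_0=1$. The division just performed
then gives $a'_\nu(x,w)=g_\nu(x,w)$. By Lemma \ref{lem:kernel}, $T(g_\bullet)$
has the nonzero symbol $a'$. If $T(g_\bullet)\equiv0$, the same lemma shows that
it also has symbol $0$, contradicting uniqueness.
\end{proof}

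\subsection{Multipliers}

\begin{prop}\label{prop:multiplier}
Every covariant family $S$ belongs to $\Toep^\omega$.
\end{prop}

\begin{proof}
Let $a$ and $\rho$ be the symbols of $S$ and of the identity at $x_0$. Divide
$b=ma$ by $e=m\rho$, this time with $p=y$. We get $g\in\Amp_y$ with
$I(ma)\equiv I(m\rho g)$. Applying the first assertion of Proposition
\ref{prop:product} to $S=S\,T(1)$ and to $\id\,T(g_\bullet)$, we obtain
\begin{equation}\label{eq:localmult}
S\equiv I(ma)\equiv I(m\rho g)\equiv T(g_\bullet)\quad\text{at }x_0,
\end{equation}
for any sequence $(g_k)$ realizing $g$ at $x_0$.

It remains to glue. Take $g_k(y)=\chi(y)\,g(\ep,k)(y,\bar y)$. There is an open
set $V\ni x_0$ at each point of which $(g_k)$ realizes $g$ and
$S\equiv T(g_\bullet)$. Let $V'$, $g'$, $(g'_k)$ be obtained in the same way
from another point of $M$. At each point of $V\cap V'$ we have
$T(g_\bullet-g'_\bullet)\equiv0$, so $g=g'$ there by the third assertion of
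Proposition \ref{prop:product}. By Lemma \ref{lem:patch}, these local symbols
define an analytic symbol $f$ on $M$.

For small $\ep$, the sequence $f(\ep,k)$ realizes the local symbol $g$ at every
$x_0$. So \eqref{eq:localmult} gives $S\equiv T(f(\ep,\bullet))$ at every point,
which is \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:sums}, the value of $\ep$ in \eqref{eq:contra} may be
decreased, so $\Toep^\omega$ is a vector space. By the same lemma,
\eqref{eq:contra} implies \eqref{eq:smooth}. Hence $\Toep^\omega\subset\Toep$,
and the elements of $\Toep^\omega$ are bounded in norm uniformly in $k$.

Let $S$ be a covariant family with $\|S_k\|=\bigo(1)$, and let
$S'\in\Toep^\omega$ be given by the analytic symbol $f$. At every point,
\[
SS'\equiv S\,T(f(\ep,\bullet))\equiv I(ma')
\]
for some $a'\in\Amp_x$, by Proposition \ref{prop:product}. Therefore $SS'$ is
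covariant, by Lemma \ref{lem:kernel}.

Proposition \ref{prop:bergman} allows us to take $S=\id$, so every element of
$\Toep^\omega$ is covariant. The converse is Proposition \ref{prop:multiplier},
and the second assertion is proved. We may now take for $S$ any element of
$\Toep^\omega$. Then $SS'$ is covariant, hence lies in $\Toep^\omega$. This
proves the first assertion.
\end{proof}

\section{Appendix}

The two lemmas below are standard, cf.\ \cite[Chapter 1]{Sj}.

\begin{lm}\label{lem:sums}
Let $a$, $b$ be formal series whose coefficients are functions on some set, with
$|a_\ell|,|b_\ell|\leqslant C^{\ell+1}\ell!$. Let $0<\ep'<\ep<1/C$.
\begin{enumerate}
\item For every $J\geqslant0$, we have
$a(\ep,k)=\sum_{\ell<J}k^{-\ell}a_\ell+\bigo(k^{-J})$ uniformly. In particular
$a(\ep,k)$ is bounded.
\item The following differences are exponentially small:
\[
a(\ep,k)-a(\ep',k),\qquad a(\ep,k)\,b(\ep,k)-(ab)(\ep,k),\qquad
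k^{-1}a(\ep,k)-(\hbar a)(\ep,k).
\]
\end{enumerate}
\end{lm}

\begin{proof}
Put $q=\ep C<1$ and $N=\lfloor\ep k\rfloor$. For
$J\leqslant\ell\leqslant N$ we have
\[
k^{-\ell}|a_\ell|\leqslant C^{J+1}J!\,k^{-J}(C\ell/k)^{\ell-J}
\leqslant C^{J+1}J!\,k^{-J}q^{\ell-J}.
\]
Summing over $\ell$ gives the first assertion. With $J=0$, we get
$k^{-\ell}|a_\ell|\leqslant Cq^\ell$, and likewise for $b$. So the three
differences are bounded respectively by $C\sum_{\ell>\ep'k}q^\ell$,
$\ C^2\sum_{\ell+\ell'>N}q^{\ell+\ell'}$ and $Cq^N$.
\end{proof}

\begin{lm}\label{lem:patch}
Suppose that near each point of $M$, the series $f\in\Ci(M)[[\hbar]]$ is the
restriction to the diagonal of a local symbol. Then $f$ is an analytic symbol.
\end{lm}

\begin{proof}
Cover $M$ by finitely many open sets $U_i$ such that the $f_\ell$ have
holomorphic extensions to $U_i\times\con U_i$ bounded by $C^{\ell+1}\ell!$.
Choose $\eta>0$ such that every closed ball of radius $\eta$ lies in some $U_i$.
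For $y\in B=B(x,\eta)$, define $\tilde f_\ell(x,\bar y)$ by means of any $U_i$
containing the closure of $B$. Two choices agree on the diagonal of the
connected set $B\times\con B$, hence on all of it. So $\tilde f_\ell$ is well
defined and holomorphic on $\{d(x,y)<\eta\}$, with the required bound.
\end{proof}

\end{document}
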